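\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Sidonicity of tensor systems via centered Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bourgain and Lewko that
the five-fold tensor of a uniformly bounded $\psi_2$ orthonormal system is
Sidon. The proof works for the two-fold tensor, a sharpening that Pisier
obtained from the majorizing measure theorem. It needs only Jensen's inequality,
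a dimension count and Parseval's identity. The same construction gives the
Rademacher--Sidon property, and hence Sidon subsystems of proportional size.
\end{abstract}

\section{Introduction}

Throughout, $(\Omega,\mu)$ is a probability space, and OS stands for an
orthonormal system of complex-valued functions on it. We write
$\eps_1,\eps_2,\ldots$ for independent uniform signs and $\E$ for the average
over them. A system $\{\phi_j\}$ is called \emph{Sidon}, respectively
\emph{Rademacher--Sidon}, with constant $\gamma>0$ if
\[
\Big\|\sum_j a_j\phi_j\Big\|_{L^\infty}\ge\gamma\sum_j|a_j|,
\qquad\text{respectively}\qquad
\E\Big\|\sum_j \eps_ja_j\phi_j\Big\|_{L^\infty}\ge\gamma\sum_j|a_j|,
\]
for every finite sequence of complex coefficients. It satisfies the
\emph{$\psi_2(C)$ condition} if
\[
\int\exp\Big(C^{-2}\Big|\sum_ja_j\phi_j\Big|^2\Big)\,d\mu\le2
\qquad\text{whenever }\sum_j|a_j|^2\le1 .
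\]
For functions normalized in $L^2$ this forces $C\ge1$, and we always assume
$C\ge1$. None of the constants below depends on the size of the system, so it is
enough to consider finite systems.

In Problem 130 of the Scottish Book, Kaczmarz asked whether a uniformly bounded
OS is Sidon as soon as all the $L^p$ norms, $2\le p<\infty$, are equivalent on
its span. An example of Rudin \cite{Ru} shows that it need not be. For
characters the right hypothesis is the $\psi_2$ condition. Rudin proved that it
is necessary, and Pisier \cite{Pi78}, building on work of Drury \cite{Dr} and
Rider \cite{Ri}, proved that it is sufficient. Bourgain \cite{Bo} later found
another proof.

Bourgain and Lewko \cite{BL} determined what survives without a group. They
showed that a uniformly bounded $\psi_2$ OS can fail to be Sidon, but that its
five-fold tensor is always Sidon. They also showed that the system itself is
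Rademacher--Sidon and has a Sidon subsystem of proportional size. Pisier then
lowered five to two \cite{Pi17}, which is optimal, and gave a very simple
counterexample for one factor \cite{Pi18}. Our purpose is to prove the tensor
theorem, in this optimal form, from first principles.

\begin{theorem}\label{thm:two}
Let $\phi_1,\ldots,\phi_n$ be an OS of bounded functions satisfying the
$\psi_2(C)$ condition. Then $\{\phi_j\otimes\phi_j\}$ is Sidon on
$\Omega\times\Omega$ with constant $\gamma=2^{-13}C^{-4}$.
\end{theorem}

For characters $\phi_j(x)\phi_j(y)=\phi_j(x+y)$, so this contains the theorem
of \cite{Pi78}. The result of Bourgain and Lewko is the case $k=5$ of the
following consequence.

\begin{corollary}\label{cor:five}
If in addition $\|\phi_j\|_{L^\infty}\le M$ for all $j$, then for every $k\ge2$
the $k$-fold tensor $\{\phi_j\otimes\cdots\otimes\phi_j\}$ is Sidon with
constant $\gamma M^{2-k}$.
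\end{corollary}

Indeed, freeze $x_3,\ldots,x_k$ and apply Theorem \ref{thm:two} with the
coefficients $a_j\phi_j(x_3)\cdots\phi_j(x_k)$. Then integrate over the frozen
variables, using $\|\phi_j\|_{L^1}\ge\|\phi_j\|_{L^2}^2/M=1/M$.

Our construction also gives the Rademacher--Sidon theorem of \cite{BL}, in
which neither orthogonality nor a uniform bound is assumed.

\begin{theorem}\label{thm:RS}
If $\phi_1,\ldots,\phi_n$ satisfy the $\psi_2(C)$ condition and
$\|\phi_j\|_{L^2}=1$ for all $j$, then they are Rademacher--Sidon with constant
$2^{-7}C^{-5}$.
\end{theorem}

\begin{corollary}\label{cor:prop}
If in addition $\|\phi_j\|_{L^\infty}\le M$ for all $j$, then some subsystem
with at least $cn$ elements is Sidon with constant $c$, where $c=c(C,M)>0$.
\end{corollary}

As in \cite{BL}, this follows by applying to $\phi_j/M\in L^\infty$ the theorem
of Elton and Pajor \cite{Elt,Pa}: if $x_1,\ldots,x_n$ lie in the unit ball of a
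real or complex Banach space and $\E\|\sum\eps_jx_j\|\ge\beta n$, then there is a
set $J$ with $|J|\ge cn$ such that $\|\sum_Ja_jx_j\|\ge c\sum_J|a_j|$ for all
scalars, where $c=c(\beta)>0$. We quote this theorem for Corollary
\ref{cor:prop} only. The counterexample and the vector-valued comparison
inequalities of \cite{BL} are not revisited here.

Let us compare the proofs. In \cite{BL} the coefficients are sorted into
lacunary blocks, a part of each block is approximated by martingale differences,
and five Riesz products are combined. In \cite{Pi17}, Talagrand's majorizing
measure theorem \cite{Ta} shows that Gaussian averages dominate $\psi_2$
averages. The Hahn--Banach theorem turns this domination into an operator between
$L^1$ spaces, and the Mehler semigroup finishes the proof. The Gaussian input now
has shorter proofs, due to Liu \cite{Liu} (see van Handel \cite{vH}) and to Zadik
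\cite{Za}. Song and Talagrand \cite{ST} give a very short deduction of its
convex-order form from \cite{Ta}. The proof below needs no such input. It
involves no Gaussian variables, chaining, duality or passage to a subsystem.

We test against a Riesz product in which each new factor is centered with
respect to the product of the earlier ones. By the $\psi_2$ condition its
barycenter moves slowly, so its average covariance can degenerate in only a few
directions. A dimension count then always leaves a direction, supported on the
largest coefficients, in which we can prescribe the next first-order Walsh
coefficient of the barycenter. Two weakly correlated copies of the product
detect these coefficients.

Several of the ingredients are borrowed. The idea of creating a martingale
structure in order to use Riesz products is from \cite{BL}. Our products are
discrete versions of Eldan's stochastic localization \cite{El13}, namely the
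linear tilts of Chen and Eldan \cite{CE}. Lemma \ref{lem:slow} is the standard
entropy inequality applied to this process; compare \cite{El20}. Stepping
orthogonally to a few bad directions is a familiar device in discrepancy theory
\cite{LM}. The use of weak correlation to isolate first-order terms is the
Drury--Rider argument, in the form given by Pisier \cite{Pi17,Pi18}. Our
contribution is the choice of tilts in Section \ref{sec:real}, which takes the
place of both the majorizing measure theorem and the Hahn--Banach step.

\section{Centered Riesz products}\label{sec:riesz}

Let $X=(X_1,\ldots,X_d):\Omega\to\R^d$ satisfy
\begin{equation}\label{eq:sub}
\int e^{\langle t,X\rangle}\,d\mu\le e^{C^2|t|^2}\qquad(t\in\R^d).
\end{equation}
Letting $t\to0$ shows that $\int X\,d\mu=0$. For $k\le N$ we consider products
and their barycenters
\[
R_0=1,\qquad R_k=(1+\eps_k\theta_k)R_{k-1},\qquad m_k=\int XR_k\,d\mu .
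\]
Here $\theta_k$ is a real function on $\Omega$, allowed to depend on
$\eps_1,\ldots,\eps_{k-1}$, such that
\begin{equation}\label{eq:center}
|\theta_k|\le\tfrac12\qquad\text{and}\qquad\int\theta_kR_{k-1}\,d\mu=0 .
\end{equation}
By \eqref{eq:center}, $R_k$ is a positive probability density for every choice
of signs. Averaging $R_k$ over $\eps_k$ returns $R_{k-1}$, so $R_k(x)$ and $m_k$
are martingales in the signs. In particular
\begin{equation}\label{eq:mart}
\E R_k=1,\qquad \E m_k=0,\qquad
\E[\eps_km_N]=\E[\eps_km_k]=\E\int\theta_kXR_{k-1}\,d\mu .
\end{equation}

\begin{lemma}\label{lem:slow}
We have $\displaystyle\E|m_k|^2\le4C^2\sum_{i\le k}\E\int\theta_i^2R_{i-1}\,d\mu$.
\end{lemma}

\begin{proof}
Fix the signs. Jensen's inequality for the measure $R_k\,d\mu$, together with
\eqref{eq:sub}, gives
\[
\langle t,m_k\rangle-\int R_k\log R_k\,d\mu
=\int\log\Big(\frac{e^{\langle t,X\rangle}}{R_k}\Big)R_k\,d\mu\le C^2|t|^2 .
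\]
Taking $t=m_k/(2C^2)$ yields $|m_k|^2\le4C^2\int R_k\log R_k\,d\mu$. Now
$\log R_k\le\sum_{i\le k}\eps_i\theta_i$, and by the martingale property
$\E[\eps_i\theta_iR_k]=\E[\eps_i\theta_iR_i]=\E[\theta_i^2R_{i-1}]$.
\end{proof}

\section{Two-fold tensors of real-valued systems}\label{sec:real}

The whole difficulty of Theorem \ref{thm:two} lies in the following case.

\begin{proposition}\label{prop:real}
Let $X_1,\ldots,X_d$ be bounded, real-valued and orthonormal, and assume
\eqref{eq:sub}. For real $b_j$ put $F(x,y)=\sum_jb_jX_j(x)X_j(y)$. Then
$\|F\|_{L^\infty}\ge2^{-13}C^{-4}\sum_j|b_j|$.
\end{proposition}

\begin{proof}
After reordering, and replacing $F$ by $-F$ if necessary, we may assume that
$b_1\ge\cdots\ge b_n\ge0$, that $b_j<0$ for $j>n$, and that
\[
P:=\sum_{j\le n}b_j\ge\sum_{j>n}|b_j| .
\]
Write $B(u,v)=\sum_jb_ju_jv_j$, and let $e_1,\ldots,e_d$ be the standard basis
of $\R^d$.

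\medskip\noindent\emph{Step 1: the product.}
Fix an integer $L$ so large that $\delta:=(8C^2L)^{-1/2}$ satisfies
$\delta\sup|X|\le\frac14$, and put $N=nL$. We take
\[
\theta_k=\delta\langle v_k,X-m_{k-1}\rangle\qquad(1\le k\le N),
\]
where the $v_k$ are non-random vectors with $|v_k|\le1$, to be chosen in Step 2.
Then \eqref{eq:center} holds. Let $Q_k=\E[m_km_k^{T}]$. Orthonormality and
$\E R_k=1$ show that the average covariance is
\begin{equation}\label{eq:cov}
\E\int(X-m_k)(X-m_k)^{T}R_k\,d\mu=I-Q_k .
\end{equation}
Thus $0\le Q_k\le I$, and
$\E\int\theta_k^2R_{k-1}\,d\mu=\delta^2\langle(I-Q_{k-1})v_k,v_k\rangle\le\delta^2$.
Lemma \ref{lem:slow} and \eqref{eq:mart} now give
\begin{equation}\label{eq:two}
\tr Q_k\le4C^2\delta^2k=\frac{k}{2L},\qquad\qquad
\E[\eps_km_N]=\delta(I-Q_{k-1})v_k .
\end{equation}

\medskip\noindent\emph{Step 2: the directions.}
Suppose that $v_1,\ldots,v_{k-1}$, and hence $Q_{k-1}$, have been chosen, and let
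$j=\lceil k/L\rceil$. Since $\tr Q_{k-1}<j/2$, fewer than $j$ eigenvalues of
$Q_{k-1}$ are at least $\frac12$. The eigenvectors with eigenvalue less than
$\frac12$ therefore span a subspace $H$ of codimension less than $j$. So there is
a vector
\[
w_k\in H\cap\operatorname{span}(e_1,\ldots,e_j)\qquad\text{with }|w_k|=\tfrac12 .
\]
On $H$ the operator $I-Q_{k-1}$ has an inverse of norm at most $2$. We can thus
choose $v_k$ with $|v_k|\le1$ and $(I-Q_{k-1})v_k=w_k$. By \eqref{eq:two},
$\E[\eps_km_N]=\delta w_k$. Moreover $B(w_k,w_k)\ge b_j/4$, and each $j\le n$
occurs for exactly $L$ values of $k$. Hence
\begin{equation}\label{eq:gain}
\sum_{k\le N}B(\delta w_k,\delta w_k)\ge\frac{\delta^2LP}{4}=\frac{P}{32C^2}.
\end{equation}

\medskip\noindent\emph{Step 3: two weakly correlated copies.}
Expand $m=m_N$ as a Walsh series
$m(\eps)=\sum_S\widehat m(S)\prod_{k\in S}\eps_k$. We know that
$\widehat m(\emptyset)=0$ and $\widehat m(\{k\})=\delta w_k$. By Parseval's
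identity, each coordinate satisfies
$\sum_S\widehat m(S)_j^2=(Q_N)_{jj}\le1$.

Let $0<\rho<1$, and obtain $\eps'$ from $\eps$ by flipping each sign
independently with probability $(1-\rho)/2$. The number $B(m(\eps),m(\eps'))$ is
the integral of $F$ against the probability density
$R_N(\eps,x)R_N(\eps',y)$, so it is at most $\|F\|_{L^\infty}$. Averaging over
$(\eps,\eps')$ and using \eqref{eq:gain}, we find
\[
\|F\|_{L^\infty}\ge\sum_S\rho^{|S|}B\big(\widehat m(S),\widehat m(S)\big)
\ge\frac{\rho P}{32C^2}-\rho^2\sum_{j>n}|b_j|\sum_{|S|\ge2}\widehat m(S)_j^2
\ge\Big(\frac{\rho}{32C^2}-\rho^2\Big)P .
\]
For $\rho=1/(64C^2)$ the right side equals $2^{-12}C^{-4}P$, and
$P\ge\frac12\sum_j|b_j|$.
\end{proof}

\section{Two-fold tensors of complex-valued systems: Theorem \ref{thm:two}}
\label{sec:complex}

A random phase reduces the general case to the real one. Let
$\phi_1,\ldots,\phi_n$ satisfy the $\psi_2(C)$ condition. Enlarge $\Omega$ by an
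independent variable $\zeta$, uniform on $\{\pm1,\pm i\}$, and define real
functions $U_j,V_j$ by $U_j+iV_j=\sqrt2\,\zeta\phi_j$.

\begin{lemma}\label{lem:phase}
The vector $X=(U_1,V_1,\ldots,U_n,V_n)$ satisfies \eqref{eq:sub}. Also
$\int U_j^2=\int|\phi_j|^2$ and $\int U_j^4\le8C^4$. If $\{\phi_j\}$ is
orthonormal, then so are the coordinates of $X$.
\end{lemma}

\begin{proof}
For $t\in\R^{2n}$ we have $Y:=\langle t,X\rangle=\sqrt2\,\Re(\zeta f)$, where
$f=\sum_j(t_{2j-1}-it_{2j})\phi_j$. Averaging over $\zeta$ gives
$\int Y^2=\int|f|^2$, which proves the $L^2$ statements. Put $s^2=2C^2|t|^2$,
with $t\ne0$. The $\psi_2(C)$ condition gives $\int e^{Y^2/s^2}\le2$, whence
$\int Y^{2k}\le k!\,s^{2k}$ for every $k$. This includes the bound on
$\int U_j^4$. Since $Y$ is symmetric and $(2k)!\ge2^k(k!)^2$,
\[
\int e^Y\le\sum_{k\ge0}\frac{k!\,s^{2k}}{(2k)!}\le e^{s^2/2}=e^{C^2|t|^2}.
\qedhere
\]
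\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Multiplying each $\phi_j$ by a unimodular constant, we may assume that
$a_j\ge0$. Then
\[
\Re\Big(\zeta\zeta'\sum_ja_j\phi_j(x)\phi_j(y)\Big)
=\sum_j\frac{a_j}2\Big(U_j(x,\zeta)U_j(y,\zeta')-V_j(x,\zeta)V_j(y,\zeta')\Big).
\]
By Lemma \ref{lem:phase} and Proposition \ref{prop:real}, the right side has
$L^\infty$ norm at least $2^{-13}C^{-4}\sum_ja_j$.
\end{proof}

\section{The Rademacher--Sidon property: Theorem \ref{thm:RS}}\label{sec:RS}

This section is not needed for the tensor theorem. Here one factor per function
suffices. Absorbing phases and reordering, we may assume that
$a_1\ge\cdots\ge a_n\ge0$. Take $X=(U_1,\ldots,U_n)$, which satisfies
\eqref{eq:sub} by Lemma \ref{lem:phase}. H\"older's inequality gives
$1=(\int X_k^2)^3\le(\int|X_k|)^2\int X_k^4$, so
$\int|X_k|\ge\beta:=8^{-1/2}C^{-2}$.

Let $N=n$ and $\delta=\beta/(4C)$, and use the product of Section
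\ref{sec:riesz} with
\[
\theta_k=\delta\Big(\sign X_k-\int(\sign X_k)R_{k-1}\,d\mu\Big).
\]
Then \eqref{eq:center} holds and $\int\theta_k^2R_{k-1}\,d\mu\le\delta^2$. Write
$z_k=\langle m_{k-1},e_k\rangle$. By \eqref{eq:mart},
\[
c_k:=\E\big[\eps_k\langle m_n,e_k\rangle\big]
=\E\int\theta_kX_kR_{k-1}\,d\mu\ge\delta\big(\beta-\E|z_k|\big).
\]
For $k\le l$, the variable $z_k$ is a conditional expectation of
$\langle m_l,e_k\rangle$. Hence Lemma \ref{lem:slow} gives
$\sum_{k\le l}\E z_k^2\le\E|m_l|^2\le4C^2\delta^2l$, and by Cauchy--Schwarz
$\sum_{k\le l}\E|z_k|\le2C\delta l=\beta l/2$. It follows that
\[
c_1+\cdots+c_l\ge\frac{\delta\beta l}{2}=2^{-6}C^{-5}l\qquad(1\le l\le n).
\]
As the $a_k$ are nonnegative and nonincreasing, summation by parts yields
\[
2^{-6}C^{-5}\sum_ka_k\le\sum_ka_kc_k
=\E\int\Big(\sum_k\eps_ka_kX_k\Big)R_n\,d\mu
\le\sqrt2\;\E\Big\|\sum_k\eps_ka_k\phi_k\Big\|_{L^\infty}.
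\]
This proves Theorem \ref{thm:RS}. \qed

\section{Two related problems}

We close with two questions that our argument does not settle. The constant in
Theorem \ref{thm:two} does not involve the uniform bound, but we have not tried
to optimize it.

\begin{problem}
What is the best dependence of $\gamma$ on $C$ in Theorem \ref{thm:two}?
\end{problem}

The second question is from \cite{BL}. Pisier \cite{Pi17} proved the
corresponding statement for four factors.

\begin{problem}
Does the Rademacher--Sidon property of a uniformly bounded OS already force its
two-fold tensor to be Sidon?
\end{problem}

\end{document}
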